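\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Val}{\mathrm{CoV}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\fra}{Fra\"{i}ss\'{e}}
\newcommand{\fr}{\scriptscriptstyle{f}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fW}{\mathfrak{W}}

\title{Atomic presentations of compact metrizable spaces}
\author{Claude}
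\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact metrizable space can be presented as an atomic $\omega$-structure in the logic of co-valuations. No \fra-type assumption is needed. For spaces with relations, we find the exact range of this result: all expansions of a compact metrizable space $M$ by closed relations in a countable signature $L$ have atomic presentations if and only if $M$ has finitely many isolated points or $L$ consists of finitely many unary symbols. We also show that the result fails for second-countable compact $T_1$ spaces, that an atomic presentation with a dense automorphism group need not exist, and we identify the compact metrizable spaces that have an $\omega$-categorical presentation.
\end{abstract}

\maketitle

\section{Introduction}

By Wallman duality \cite{Wa}, a compact $T_1$ space can be rebuilt from any lattice of closed sets that forms a basis for it. The first-order theory of such a lattice, a subject going back at least to Henson et al.\ \cite{Heatal}, usually carries much less information. There are two known ways of making a theory decide the homeomorphism type.

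One is to restrict the class of competing spaces. For example, Bankston \cite{Ba} proved that a locally connected compact metrizable space is homeomorphic to a given topological graph as soon as the two have elementarily equivalent lattice bases.

The other is to restrict the class of competing models, and to use the uniqueness of countable atomic models. Building on Kruckman's cologic, Yamamoto \cite{Ya} showed that the pseudo-arc is cofinally atomic in a logic of regular closed covers. Malicki \cite{Ma} introduced the logic of co-valuations, in which a second-countable compact $T_1$ space with closed relations is presented by a countable directed family of minimal open covers. An atomic presentation is determined by its theory, so one would like to know which spaces have one. In \cite[Theorem 6.6]{Ma}, atomic presentations are obtained from \fra\ sequences, and it is deduced that the arc, the pseudo-arc, and the Lelek fan have them \cite[Corollary 6.7]{Ma}.

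In this paper, we show that \emph{every compact metrizable space has an atomic presentation} (Theorem \ref{th:Main}). It can be chosen to contain any countable family of minimal open covers given in advance. If the space has finitely many isolated points, the same presentation stays atomic after adding any countable family of closed relations. This covers all metrizable continua with closed relations, and all compact metrizable groups. If the space is perfect, every admissible cover is even the unique solution of a formula.

The remaining cases are settled in the negative. Every compact metrizable space with infinitely many isolated points carries a closed binary relation that destroys all atomic presentations. This leads to a dichotomy (Theorem \ref{th:Dichotomy}): \emph{all expansions of a compact metrizable $M$ by closed relations in a countable signature $L$ have atomic presentations iff $M$ has finitely many isolated points or $L$ consists of finitely many unary symbols}. Metrizability cannot be weakened to $T_1$ and second countability, even in the empty signature (Theorem \ref{th:T1}). Our examples also show that \cite[Theorem 6.6]{Ma} needs an additional assumption on the category (Remark \ref{re:Fraisse}). We do not use that theorem, and its corollary quoted above follows from Theorem \ref{th:Main}.

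Unlike \fra\ limits, the presentations that we construct are not canonical. In general, this cannot be helped. There is a perfect compact metrizable space such that none of its atomic presentations has an automorphism group dense in the homeomorphism group (Theorem \ref{th:Dense}), and atomic presentations cannot be selected in a Borel and invariant way (Remark \ref{re:Borel}). Also, an $\omega$-categorical presentation exists only for finite spaces, and for the Cantor set with finitely many points added (Theorem \ref{th:Categorical}).

The main construction adapts a familiar device of model theory, tagging elements with finite configurations. Our tags are made of convergent sequences. They become visible when one passes to the lattice of closed sets modulo finite sets. Most of the negative results use composition arguments in the style of Feferman and Vaught \cite{FeVa}, and one of them relies on a theorem of Ketonen \cite{Ke}.

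The paper is organized as follows. Section 2 recalls the logic of co-valuations. In Section 3, we show that it is equivalent to the first-order logic of the underlying basis. Section 4 contains the construction of atomic presentations, and Section 5 the examples that delimit its range. Section 6 discusses categoricity and canonical presentations.

\section{Co-valuations}

The definitions in this section come from \cite{Ma}. All spaces are non-empty. All signatures are countable and relational, with symbols of positive arity. For classical model theory, we refer to \cite{Ho}. In first-order structures, ``definable'' always means definable without parameters.

A \emph{context} is a non-empty finite subset of a fixed countably infinite set of variables. A \emph{co-valuation} on a set $M$ in a context $X$ is a relation $v \subseteq X \times M$ such that the sets $[x]_v=\{a: (x,a) \in v\}$ cover $M$, and each $[x]_v$ has a \emph{private point}, i.e., a point lying in no $[x']_v$ with $x' \neq x$. We denote the cover by $[v]$, and the set of all such $v$ by $\Val(X,M)$. For $X_0 \subseteq X$, we put $v(X_0)=\bigcup_{x \in X_0}[x]_v$. Given $w \in \Val(Y,M)$ and a \emph{pattern} ${\geq} \in \Val(X,Y)$, the \emph{consolidation} $v=C_\geq(w)$ is the co-valuation with $[x]_v=\bigcup_{x \geq y}[y]_w$. We then say that $w$ \emph{fragments} $v$.

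Let $M$ be a second-countable compact $T_1$ space. A \emph{presentation} of $M$ is a countable family $V$ of co-valuations on $M$, called \emph{admissible}, such that
\begin{enumerate}
\item every $[v]$, $v \in V$, consists of open sets, and every open cover of $M$ is refined by some $[v]$,
\item $V$ is closed under consolidations, and any two elements of $V$ are fragmented by a third one.
\end{enumerate}
We write $V^X=V \cap \Val(X,M)$. Suppose that $M$ is equipped with closed relations $R^M$, $R \in L$. By \cite[Proposition 4.14]{Ma}, the presentations of $M$ are exactly the families $V$ that turn it into a \emph{compact $\omega$-structure} $(M,V)$ with the given topology. This can be taken as the definition of a compact $\omega$-structure. An \emph{isomorphism} is a bijection that preserves the relations and the admissible co-valuations; it is necessarily a homeomorphism.

Formulas in context $X$ are built from $\top$, and $R(x_1,\ldots,x_m)$ with $x_k \in X$, using connectives and the following rule: if $\phi$ is a formula in context $Y$, and ${\geq} \in \Val(X,Y)$, then $\exists^{\fr}_\geq \phi$ is a formula in context $X$. For $v \in V^X$,
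\begin{align*}
M \models_v R(x_1,\ldots,x_m) &\iff R^M \cap ([x_1]_v \times \cdots \times [x_m]_v) \neq \emptyset,\\
M \models_v \exists^{\fr}_\geq \phi &\iff v=C_\geq(w) \text{ and } M \models_w \phi \text{ for some } w \in V^Y.
\end{align*}
Sentences are formulas in a fixed one-element context. The \emph{type} of $v$ is the set of formulas that it satisfies. It is \emph{isolated} if it contains a formula all of whose solutions in $V^X$ have the same type. As sentences can quantify over $V^X$, this is the same as being an isolated type of the theory of $(M,V)$. We call $(M,V)$, or $V$, \emph{atomic} if all admissible co-valuations have isolated types.

\section{From co-valuations to first-order logic}

For a presentation $V$ of $M$, let
\[ B(V)=\{v(X_0): v \in V^X,\ X_0 \subseteq X,\ X \text{ is a context}\}. \]

\begin{lemma}
\label{le:Basis}
Let $V$ be a presentation of $M$.
\begin{enumerate}
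\item For any $b_1,\ldots,b_m \in B(V)$, there is $w \in V$ such that each $b_k$ is a union of elements of $[w]$. The family $B(V)$ is a basis closed under finite unions.
\item If $v,w$ are co-valuations, and each $[x]_v$ is a union of elements of $[w]$, then $w$ fragments $v$. Hence, $V$ consists of all co-valuations $v$ with $[v] \subseteq B(V)$.
\item If $U$ is clopen, and $b \in B(V)$, then $U \in B(V)$, and $b \cap U \in B(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (1), and closure under unions, follow from directedness of $V$. If $a \in U$, and $U$ is open, an admissible cover refining $\{U,M \setminus \{a\}\}$ has an element containing $a$ and contained in $U$. So $B(V)$ is a basis.

Observe that a union of elements of $[w]$ that contains a private point of $[y]_w$ must contain $[y]_w$. To prove (2), put $x \geq y$ iff $[x]_v \supseteq [y]_w$. By the observation, every $y$ is related to some $x$. A private point of $[x]_v$ lies in some $[y]_w \subseteq [x]_v$, and this $y$ is related only to $x$. Thus, $\geq$ is a pattern, and $v=C_\geq(w)$.

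In (3), $U$ and $M \setminus U$ belong to $B(V)$ by compactness. Apply (1) to $U$, $M \setminus U$, and $b$. By the observation, every element of $[w]$ is contained in $U$ or in $M \setminus U$, so $b \cap U$ is a union of elements of $[w]$.
\end{proof}

With a compact $\omega$-structure $(M,V)$ in signature $L$ we associate the countable first-order structure
\[ \fB(V)=(B(V),\subseteq,(R^\exists)_{R \in L}), \]
where $R^\exists(b_1,\ldots,b_m)$ means that $R^M$ meets $b_1 \times \cdots \times b_m$. Finite unions are suprema, so they are definable in $\fB(V)$. So is disjointness, because $B(V)$ is a basis.

A translation of cologic into the first-order logic of contact algebras is pointed out in \cite{Ya}. For co-valuations, we need translations in both directions. The merging argument below is the one from \cite[Proposition 4.9]{Ma}.

\begin{theorem}
\label{th:Translation}
Fix a signature $L$, and a context $X$. The following hold uniformly for all compact $\omega$-structures $(M,V)$ in signature $L$, and all $v \in V^X$.
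\begin{enumerate}
\item For every formula $\phi(X)$, there is a first-order formula $\phi^*$ such that $M \models_v \phi$ iff $\fB(V) \models \phi^*(([x]_v)_{x \in X})$.
\item For every first-order formula $\psi(t_1,\ldots,t_m)$, and $X_1,\ldots,X_m \subseteq X$, there is a formula $\phi(X)$ such that $M \models_v \phi$ iff $\fB(V) \models \psi(v(X_1),\ldots,v(X_m))$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{le:Basis}(2), admissible co-valuations are the tuples in $B(V)$ that form minimal covers. This condition, and the relation $v=C_\geq(w)$, are first-order. Now (1) follows by induction.

We prove (2) by induction on $\psi$, for all contexts at once. Because of private points, $v(X_1) \subseteq v(X_2)$ iff $X_1 \subseteq X_2$. So inclusions and equalities translate to $\top$ or $\neg\top$. The formula $R^\exists(t_1,\ldots,t_m)$ translates to the disjunction of all $R(x_1,\ldots,x_m)$ with $x_k \in X_k$. Connectives are trivial.

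Consider $\exists t\, \psi(t_1,\ldots,t_m,t)$. We claim that, for $v \in V^X$ and $b \in B(V)$, there is $w \in V^Z$ fragmenting $v$ such that $|Z| \leq 2^{|X|+1}$, and $b=w(Z_0)$ for some $Z_0 \subseteq Z$. Take $u \in V$ such that $b$ and all $[x]_v$ are unions of elements of $[u]$. Merge those elements of $[u]$ that are contained in exactly the same sets among $b$ and $[x]_v$, $x \in X$. The result is a consolidation $w$ of $u$, and $b$ and all $[x]_v$ are still unions of its elements. By Lemma \ref{le:Basis}(2), $w$ is as claimed.

If $v=C_\geq(w)$, then $v(X_k)=w(Z_k)$, where $Z_k=\{z: x \geq z \text{ for some } x \in X_k\}$. Let $\phi_{Z,\geq,Z_0}$ be the translation of $\psi$ for the sets $Z_1,\ldots,Z_m,Z_0$. The required formula is the finite disjunction of the formulas $\exists^{\fr}_\geq \phi_{Z,\geq,Z_0}$. Here $Z$ runs over one context of each size at most $2^{|X|+1}$, ${\geq} \in \Val(X,Z)$, and $Z_0 \subseteq Z$.
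\end{proof}

\begin{corollary}
\label{co:Atomic}
$(M,V)$ is atomic iff $\fB(V)$ is an atomic first-order structure. Two compact $\omega$-structures have the same theory iff the associated first-order structures do.
\end{corollary}

\begin{proof}
If $\psi$ isolates the first-order type of $([x]_v)_{x \in X}$, its translation isolates the type of $v$. Conversely, write a given tuple in $B(V)$ as $(v(X_1),\ldots,v(X_m))$, and let $\phi$ isolate the type of $v$. The type of the tuple is isolated by the formula saying that there is a minimal cover $(s_x)_{x \in X}$ satisfying $\phi^*$ with $t_k=\bigcup_{x \in X_k}s_x$ for all $k$. The second statement is Theorem \ref{th:Translation} for sentences.
\end{proof}

The next lemma is a form of Wallman duality.

\begin{lemma}
\label{le:Iso}
Let $(M,V)$, $(N,W)$ be compact $\omega$-structures. Every isomorphism $\Phi:\fB(V) \to \fB(W)$ is induced by an isomorphism of $(M,V)$ and $(N,W)$.
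\end{lemma}

\begin{proof}
By compactness, every proper ideal of $B(V)$ is contained in one of the ideals $\{b: a \notin b\}$, $a \in M$. As $M$ is $T_1$, these ideals are pairwise incomparable. So they are exactly the maximal ideals, and $\Phi$ induces a bijection $f:M \to N$ with $f[b]=\Phi(b)$. It preserves admissible co-valuations by Lemma \ref{le:Basis}(2). It preserves relations because a closed relation $R^M$ is determined by $R^\exists$.
\end{proof}

Countable atomic structures are homogeneous, and determined by their theories. Together with the above, this recovers \cite[Theorem 5.13]{Ma}: if $(M,V)$, $(N,W)$ are atomic, and $v \in V$, $w \in W$ have the same type, then some isomorphism maps $v$ to $w$.

\section{Constructing atomic presentations}

Throughout this section, $M$ is a compact metrizable space, $I$ is the (countable) set of its isolated points, and $\cU$ is a countable family of open sets. We write $S \subseteq^* T$ if $S \setminus T$ is finite, and $S \approx T$ if $S \subseteq^* T \subseteq^* S$.

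\subsection{Threads and tags}
Fix a countable lattice $\cA$ of closed sets that contains $\emptyset$, $M$, and the complements of all elements of $\cU$ and of a countable basis. By compactness,
\begin{equation}
\label{eq:Sep}
\text{if $K$ is closed, and $U \supseteq K$ is open, then $K \subseteq A \subseteq U$ for some $A \in \cA$.}
\end{equation}

For a countable family $\cF$ of sets, an infinite set $S$ is \emph{$\cF$-cohesive} if, for each $F \in \cF$, one of the sets $S \cap F$, $S \setminus F$ is finite. By diagonalization, every infinite set has a countable $\cF$-cohesive subset. An $\cA$-cohesive set has exactly one accumulation point. Indeed, given two points, \eqref{eq:Sep} yields $A \in \cA$ that is a neighborhood of the first one and misses the second one. We call a countable $\cA$-cohesive set that does not contain its accumulation point a \emph{thread}. So a thread $S$ is a sequence converging to a point $\lim S \notin S$, and its infinite subsets are threads with the same limit.

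Closing off in countably many steps, we obtain a countable $D \subseteq M$ containing $I$ such that, for all $A,A' \in \cA$,
\begin{enumerate}[(D1)]
\item if $A \setminus A'$ is finite, then $A \setminus A' \subseteq D$,
\item if $A \setminus A'$ is infinite, then it contains a thread $S \subseteq D$ with $\lim S \in D$,
\item every point of $D \setminus I$ is the limit of a thread contained in $D$.
\end{enumerate}

Let $G_0$ be the set of all triples $(A,A',k)$ such that $A,A' \in \cA$, $A \setminus A'$ is infinite, and $k \in \NN$. For each $g \in G_0 \cup ((D \setminus I) \times \NN)$, we choose a thread $S_g \subseteq D$ with limit $a_g \in D$ so that
\[ S_g \subseteq A \setminus A' \ \text{ if } g=(A,A',k), \qquad a_g=a \ \text{ if } g=(a,n). \]
Any countable family of infinite sets can be shrunk to a pairwise disjoint family of infinite sets, by picking points one at a time. Hence, we can assume that the threads $S_g$ are pairwise disjoint. We split each $S_g$ into infinite sets $S_g^l$, $l \in \ZZ$, and, for $i,j \in \NN$, define closed sets
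\[ T_g(i,j)=\{a_g\} \cup \bigcup_{-i \leq l \leq j} S_g^l. \]

Let $\cE$ be the countable Boolean algebra of subsets of $M$ generated by $\cA$, the singletons of points of $D$, and all the sets $S_g^l$. Fix an injection $\nu:\cE \to \NN$, and put
\[ G=G_0 \cup \{(a,\nu(E)): E \in \cE,\ a \in E \cap (D \setminus I)\}. \]
We call elements of $G$ \emph{tags}. The \emph{color} $p_g$ of a tag $g$ is
\[ p_g=2\nu(A) \ \text{ if } g=(A,A',k), \qquad p_g=2n+1 \ \text{ if } g=(a,n). \]
We also fix pairwise distinct natural numbers $q_g>p_g$, $g \in G$.

Finally, let $\cC$ be the lattice of closed sets generated by $\cA$, the singletons of points of $D$, and the sets
\[ T_g(i,j), \quad \text{where } g \in G,\ i \leq p_g,\ j \leq q_g. \]
Note that $\cC \subseteq \cE$. Tags of even colors will serve to define the elements of $\cA$ up to finite sets, and tags of odd colors will take care of the finite errors.

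\begin{lemma}
\label{le:Form}
\begin{enumerate}
\item Every $C \in \cC$ has the form $A' \cup T$, where $A' \in \cA$, $T \subseteq D$, and
\[ T \approx T_{g_1}(i_1,j_1) \cup \ldots \cup T_{g_r}(i_r,j_r) \]
for some $r \geq 0$, distinct $g_s \in G$, and $i_s \leq p_{g_s}$, $j_s \leq q_{g_s}$.
\item If $C=A' \cup T$ is as above, $A \in \cA$, and $A \setminus A'$ is infinite, then $S_{(A,A',k)} \cap C$ is finite for all but finitely many $k$.
\item If $C,C' \in \cC$, and $C \setminus C' \neq \emptyset$, then $C \setminus C'$ meets $D$.
\item If $a$ is an isolated point of $C \in \cC$, then $a \in D$, and $C \setminus \{a\} \in \cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
The generators of $\cC$ have the form described in (1). For a fixed $g$, the sets $T_g(i,j)$ form a lattice, and sets coming from distinct tags have finite intersection. By cohesiveness, for $A \in \cA$, the set $A \cap T_g(i,j)$ is finite or cofinite in $T_g(i,j)$. Therefore the sets of this form are closed under unions and intersections, which proves (1).

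In (2), the thread $S_{(A,A',k)}$ is disjoint from $A'$, and it has finite intersection with $T$ unless $(A,A',k)$ is one of $g_1,\ldots,g_r$.

To see (3), write $C=A \cup T$, $C'=A' \cup T'$, and suppose that $C \setminus C'$ contains a point outside of $D$. This point lies in $A \setminus A'$, so $A \setminus A'$ is infinite by (D1). By (2), some thread contained in $A \cap D$ has finite intersection with $C'$.

In (4), the set $C \setminus \{a\}$ is closed, so, by \eqref{eq:Sep}, it equals $C \cap A$ for some $A \in \cA$. Applying (3) to $C$ and $C \setminus \{a\}$, we get $a \in D$.
\end{proof}

Let $B=\{M \setminus C: C \in \cC\}$, and let $V$ be the family of all co-valuations $v$ with $[v] \subseteq B$. The next proof follows that of \cite[Theorem 1.34]{BaBiVi}.

\begin{lemma}
\label{le:IsPresentation}
$V$ is a presentation of $M$, and $B(V)=B$.
\end{lemma}

\begin{proof}
As $B$ is a countable basis closed under finite unions, $V$ is countable, closed under consolidations, and every open cover is refined by an admissible one. Let $\cF \subseteq B$ be finite. Every atom $P$ of the Boolean algebra generated by $\cF$ is a difference of two elements of $\cC$, so, by Lemma \ref{le:Form}(3), it contains a point $d_P \in D$. Put
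\[ b_P=\bigcap\{b \in \cF \cup \{M\}: P \subseteq b\} \setminus \{d_{P'}: P' \neq P\}. \]
Then $P \subseteq b_P \in B$. The sets $b_P$ form a cover with private points $d_P$, and every $b \in \cF$ is the union of those $b_P$ for which $P \subseteq b$. This shows that $B(V)=B$, and, by the first part of Lemma \ref{le:Basis}(2), that $V$ is directed.
\end{proof}

\subsection{Definability}
In the empty signature, $\fB(V)$ is the order dual of $(\cC,\subseteq)$, and we work in the latter structure. By Lemma \ref{le:Form}(3), its atoms are the singletons of points of $D$. We identify them with these points.

\begin{lemma}
\label{le:Finite}
The family of finite elements of $\cC$, and the relation $\subseteq^*$ on $\cC$, are definable. Every infinite $C \in \cC$ satisfies $T_g(0,0) \subseteq^* C$ for some $g \in G$.
\end{lemma}

\begin{proof}
Let $C=A \cup T$ be infinite. If $A$ is infinite, take $g=(A,\emptyset,0)$; otherwise, take $g=g_1$ from Lemma \ref{le:Form}(1). Then $T_g(0,0) \subseteq^* C$. In particular, $a_g \in C \cap D$, and $C \setminus \{a_g\}$ is not closed. Together with Lemma \ref{le:Form}(4), this shows that $C \in \cC$ is finite iff $C \setminus \{a\} \in \cC$ for every $a \in C \cap D$. This is a first-order condition.

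If $C \setminus C'$ is finite, then its points are isolated in $C$, so they lie in $D$, and $C \setminus C' \in \cC$. Thus, $C \subseteq^* C'$ iff $C \subseteq C' \cup F$ for some finite $F \in \cC$.
\end{proof}

It follows that the lattice $\cQ=\cC/{\approx}$ is interpretable in $\cC$ without parameters. We write $\langle C \rangle$ for the class of $C$, and put $e_g=\langle T_g(0,0) \rangle$.

\begin{lemma}
\label{le:Quotient}
For each $p \in \NN$, the set $\{e_g: g \in G,\ p_g=p\}$ is definable in $\cQ$. Every element of $\cQ$ is definable.
\end{lemma}

\begin{proof}
By Lemma \ref{le:Form}(1) and cohesiveness, every $C \in \cC$ meets $S^0_g$ in a finite or cofinite subset of $S^0_g$. So each $e_g$, $g \in G$, is an atom of $\cQ$. These atoms are pairwise distinct, and, by Lemma \ref{le:Finite}, there are no others.

Let $\cQ_g$ be the set of those elements of $\cQ$ that lie above $e_g$, and above no other atom. It is definable from $e_g$, uniformly in $g$. An infinite $A \in \cA$ lies above all the atoms $e_{(A,\emptyset,k)}$, $k \in \NN$. Hence, Lemma \ref{le:Form}(1) gives
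\[ \cQ_g=\{\langle T_g(i,j) \rangle: i \leq p_g,\ j \leq q_g\}. \]
As a poset, this is the grid $\{0,\ldots,p_g\} \times \{0,\ldots,q_g\}$. Its largest antichain has $p_g+1$ elements, which proves the first statement.

The width and the size of the grid determine $q_g$. Therefore the finite posets $\cQ_g$ are pairwise non-isomorphic, and each $e_g$ is definable. Moreover, $\cQ_g$ is rigid, as its join-irreducible elements form two incomparable chains of different lengths $p_g$, $q_g$. So each $\langle T_g(i,j) \rangle \in \cQ_g$ is definable.

Next, we show that, for $A \in \cA$, the class $\langle A \rangle$ is the supremum of the atoms $e_g$ of color $2\nu(A)$. It is an upper bound because $S_g \subseteq A$ for these $g$. If $C=A' \cup T$, and $A \not\subseteq^* C$, then $A \setminus A'$ is infinite, so $\langle C \rangle$ is not an upper bound by Lemma \ref{le:Form}(2). Thus, $\langle A \rangle$ is definable. By Lemma \ref{le:Form}(1), every element of $\cQ$ is a finite join of definable elements.
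\end{proof}

Let us write $C \sim C'$ if the symmetric difference of $C$ and $C'$ is a finite subset of $I$.

\begin{lemma}
\label{le:Classes}
The set $I$ is definable in $\cC$, and so is $\{C' \in \cC: C' \sim C\}$ for every $C \in \cC$.
\end{lemma}

\begin{proof}
The intersection of all the sets in the class $e_g$ is $\{a_g\}$. Indeed, each of them is closed, and contains almost all of $S_g^0$, so it contains $a_g$. On the other hand, any point of $S^0_g$ can be removed from $T_g(0,0)$ by Lemma \ref{le:Form}(4). So $a_g$ is uniformly definable from $e_g$.

For $E \in \cE$, the choice of $G$ gives
\[ E \cap (D \setminus I)=\{a_g: g \in G,\ p_g=2\nu(E)+1\}, \]
and this set is definable by Lemma \ref{le:Quotient}. Taking $E=M$, we get that $I$ is definable.

Fix $C \in \cC$. If $C' \approx C$, then, as in the proof of Lemma \ref{le:Finite}, the symmetric difference of $C$ and $C'$ is contained in $D$. Hence, $C' \sim C$ iff $\langle C' \rangle=\langle C \rangle$, and $C' \cap (D \setminus I)=C \cap (D \setminus I)$. The first condition on $C'$ is definable by Lemma \ref{le:Quotient}, and the second one because $C \in \cE$.
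\end{proof}

\subsection{Isolated points}
Finite permutations of $I$ preserve $\cC$, so $\sim$ cannot be replaced by equality in Lemma \ref{le:Classes}. We deal with this by moving finite errors along cohesive sets.

\begin{lemma}
\label{le:Orbits}
For every $\bar{C} \in \cC^m$, there is a first-order formula $\theta$ satisfied by $\bar{C}$ with the following property. If $\bar{C}'$ satisfies $\theta$, then there is a homeomorphism $h$ of $M$ that is the identity on $M \setminus I$, permutes $\cC$, and maps each $C_k$ onto $C'_k$.
\end{lemma}

\begin{proof}
For $\sigma \subseteq \{1,\ldots,m\}$, let $I_\sigma$ be the set of $a \in I$ such that $\{k: a \in C_k\}=\sigma$. Define $I'_\sigma$ in the same way from $\bar{C}'$. Let $\theta$ say that $C'_k \sim C_k$ for all $k$, and that $|I'_\sigma|=|I_\sigma|$ whenever $I_\sigma$ is finite. By Lemma \ref{le:Classes}, this is a first-order condition on $\bar{C}'$.

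Suppose that it holds. The partitions $(I_\sigma)$ and $(I'_\sigma)$ of $I$ agree outside of a finite set $F \subseteq I$. For each infinite $I_\sigma$, choose a $\cC$-cohesive set $P_\sigma \subseteq I_\sigma \setminus F$, and let $H$ be the union of $F$ and all the $P_\sigma$. Then $|H \cap I_\sigma|=|H \cap I'_\sigma|$ for every $\sigma$. Indeed, if $I_\sigma$ is infinite, both sets contain $P_\sigma$; if it is finite, use $\theta$ and the equality $I_\sigma \setminus H=I'_\sigma \setminus H$. Let $h$ be a permutation of $M$ that is the identity outside of $H$, and maps each $H \cap I_\sigma$ onto $H \cap I'_\sigma$. Clearly, $h[C_k]=C'_k$.

For infinite $I_\sigma$, we have $H \cap I_\sigma \approx P_\sigma \approx H \cap I'_\sigma$, so $h[P_\sigma] \approx P_\sigma$. For $C \in \cC$, the set $C \cap H$ is, up to a finite set, a union of some of the $P_\sigma$. It follows that $h[C] \sim C \sim h^{-1}[C]$. By Lemma \ref{le:Form}(4), adding or removing finitely many points of $I$ does not lead out of $\cC$, so $h$ permutes $\cC$. As $\cC$ is a basis for closed sets, $h$ is a homeomorphism.
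\end{proof}

\begin{theorem}
\label{th:Main}
Let $M$ be a compact metrizable space, and let $\cU$ be a countable family of open subsets of $M$. There is a presentation $V$ of $M$ such that $B(V)$ is a lattice of sets containing $\cU$, and the following hold.
\begin{enumerate}
\item $(M,V)$ is atomic. It remains atomic after adding any countable family of closed relations on the set of non-isolated points.
\item If $M$ has finitely many isolated points, then $(M,V)$ remains atomic after adding any countable family of closed relations.
\item If $M$ is perfect, then every $v \in V$ is the unique solution of a formula in the empty signature.
\end{enumerate}
If $M$ is infinite, there are continuum many such $V$ with pairwise distinct theories.
\end{theorem}

\begin{proof}
Let $V$ be as in Lemma \ref{le:IsPresentation}. By Theorem \ref{th:Translation} and Corollary \ref{co:Atomic}, we can argue in $\fB(V)$.

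The homeomorphisms given by Lemma \ref{le:Orbits} preserve all relations on $M \setminus I$, so they induce automorphisms of $\fB(V)$. Hence, $\theta$ isolates the type of the corresponding tuple, and (1) follows.

If $I$ is finite, then all $\sim$-classes are finite. By Lemma \ref{le:Classes}, every tuple satisfies a formula with finitely many solutions. In any expansion, finitely many further formulas exclude the solutions of a different type, and this gives (2). If $I=\emptyset$, then $\sim$ is equality, and Lemma \ref{le:Classes} gives (3).

If $M$ is infinite, so is $G$. The numbers $q_g$ can be taken from any infinite subset of $\NN$. By the proof of Lemma \ref{le:Quotient}, the theory of $(M,V)$ determines the set $\{q_g: g \in G\}$. It remains to use an almost disjoint family of size continuum.
\end{proof}

\begin{corollary}
Every compact metrizable space has a countable lattice basis that is a prime model of its first-order theory. Two compact metrizable spaces are homeomorphic iff they have elementarily equivalent atomic presentations.
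\end{corollary}

\begin{proof}
Countable atomic structures are prime, and determined by their theories. Apply Theorem \ref{th:Main}, Corollary \ref{co:Atomic}, and Lemma \ref{le:Iso}.
\end{proof}

\section{Structures without atomic presentations}

\subsection{Relations on isolated points}
Let $V$ be any presentation of $M$. The atoms of $B(V)$ are the singletons of isolated points. By Lemma \ref{le:Basis}, $B(V)$ is closed under adding and removing finitely many isolated points.

\begin{proposition}
\label{pr:Unary}
Every compact metrizable space $M$ with infinitely many isolated points has closed subsets $P_k$, $k \geq 1$, such that $(M,(P_k))$ has no atomic presentation.
\end{proposition}

\begin{proof}
Let $z_n$, $n \in \NN$, be distinct isolated points converging to a point $z_\infty$, and put $P_k=\{z_0,z_\infty\} \cup \{z_n: n \geq k\}$. For any presentation $V$, the transposition of $z_0$ and $z_k$ preserves $B(V)$ and $P_1,\ldots,P_k$. So every formula satisfied by $\{z_0\}$ in $\fB(V)$ is satisfied by $\{z_k\}$ for large $k$. But $z_0 \in P_{k+1}$, and $z_k \notin P_{k+1}$. Thus, the type of $\{z_0\}$ is not isolated.
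\end{proof}

For a finite signature, we use monadic second-order logic on finite words. Write $u \equiv_k u'$ if the words $u$, $u'$ satisfy the same monadic second-order sentences of quantifier rank at most $k$. Over a finite alphabet, $\equiv_k$ has finitely many classes, and is a congruence with respect to concatenation (see \cite[Chapter 7]{Li}). A word with a marked position is regarded as a word over the doubled alphabet.

\begin{lemma}
\label{le:Word}
There is a non-periodic $s:\ZZ \to \{0,1\}$ with the following property. For every $k$, there are a finite interval $J \ni 0$, and $j \in J \setminus \{0\}$, such that the word $s|_J$ marked at $0$ is $\equiv_k$-equivalent to the word $s|_J$ marked at $j$.
\end{lemma}

\begin{proof}
We construct words $u_k$ with a chosen position, and write $\dot{u}_k$ for $u_k$ marked at this position. Let $u_0$ be the one-letter word $0$. Given $u_k$, find $m,d \geq 1$ with $u_k^m \equiv_k u_k^{m+d}$, and put
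\[ \dot{u}_{k+1}=u_k^m\, \dot{u}_k\, u_k^{m+d}\, 0\, 1^{k+1}\, 0. \]
Placing the chosen positions at $0$, we obtain $s$ as the union of the words $u_k$. It contains all the blocks $0\,1^{k+1}\,0$, so it is not periodic. Finally,
\[ u_k^m\, \dot{u}_k\, u_k^{m+d} \equiv_k u_k^{m+d}\, \dot{u}_k\, u_k^m, \]
and the two sides are the same subword of $s$, marked at $0$ and at $d|u_k|$, respectively.
\end{proof}

\begin{proposition}
\label{pr:Binary}
Every compact metrizable space $M$ with infinitely many isolated points carries a closed binary relation $R$ such that $(M,R)$ has no atomic presentation. This remains true after adding any closed relations on the set of non-isolated points.
\end{proposition}

\begin{proof}
Let $z_n$, $n \in \ZZ$, be distinct isolated points converging to $z_\infty$ as $|n| \to \infty$. With $s$ as in Lemma \ref{le:Word}, put
\[ R=\{(z_n,z_{n+1}): n \in \ZZ\} \cup \{(z_n,z_n): s(n)=1\} \cup \{(z_\infty,z_\infty)\}. \]
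This relation is closed. Fix a presentation $V$. In $\fB(V)$, each atom $\{z_n\}$ has a unique $R^\exists$-successor, and a unique $R^\exists$-predecessor, among the other atoms. Also, $R^\exists(\{z_n\},\{z_n\})$ holds iff $s(n)=1$. So the type of $\{z_j\}$ determines the sequence $n \mapsto s(j+n)$. As $s$ is not periodic, $\{z_0\}$ and $\{z_j\}$ have different types for $j \neq 0$. It now suffices to find, for every $k$, some $j \neq 0$ such that $\{z_0\}$ and $\{z_j\}$ satisfy the same formulas of quantifier rank at most $k$.

For a finite interval $J=[l,r]$, let $Z_J=\{z_n: n \in J\}$. Let $\fW_J$ be the structure consisting of all subsets of $Z_J$, with $\subseteq$, $R^\exists$, and the unary predicates ``contains $z_l$'' and ``contains $z_r$''. First-order formulas about $\fW_J$ translate, independently of $J$, to monadic second-order formulas about the word $s|_J$. Hence, by Lemma \ref{le:Word} applied to a large enough rank, there are $J$ and $j \neq 0$ such that the second player wins the $k$-round Ehrenfeucht--\fra\ game on $(\fW_J,\{z_0\})$ and $(\fW_J,\{z_j\})$.

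In the game on $(\fB(V),\{z_0\})$ and $(\fB(V),\{z_j\})$, let the second player answer a move $b$ with $(b \setminus Z_J) \cup c$, where $c$ is the answer to $b \cap Z_J$ given by the above strategy. This set belongs to $B(V)$, and inclusions are preserved. Next, $R^\exists(b,b')$ holds iff one of the following does:
\begin{gather*}
R^\exists(b \cap Z_J,b' \cap Z_J), \qquad R^\exists(b \setminus Z_J,b' \setminus Z_J),\\
z_{l-1} \in b \text{ and } z_l \in b', \qquad z_r \in b \text{ and } z_{r+1} \in b'.
\end{gather*}
Each of these conditions is preserved. For a relation $P$ on non-isolated points, $P^\exists$ depends only on the parts outside of $Z_J$. So the second player wins.
\end{proof}

\begin{theorem}
\label{th:Dichotomy}
Let $M$ be a compact metrizable space, and let $L$ be a countable relational signature. The following are equivalent:
\begin{enumerate}
\item every expansion of $M$ by closed relations in signature $L$ can be presented as an atomic $\omega$-structure,
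\item $M$ has finitely many isolated points, or $L$ consists of finitely many (possibly zero) unary symbols.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2). The case of finitely many isolated points is Theorem \ref{th:Main}(2). If $L=\{P_1,\ldots,P_m\}$ is unary, apply Theorem \ref{th:Main}(1) with $\cU=\{M \setminus P^M_k: k \leq m\}$. The predicate $P_k^\exists$ is interdefinable with the element $M \setminus P^M_k$ of $B(V)$, and naming finitely many elements preserves atomicity.

Assume that (2) fails. If $L$ has a symbol of arity $m \geq 2$, interpret it as $R \times M^{m-2}$, with $R$ given by Proposition \ref{pr:Binary}. The resulting predicate on $B(V)$ is interdefinable with $R^\exists$. Interpret the other symbols as empty. Otherwise, $L$ consists of infinitely many unary symbols, and we use Proposition \ref{pr:Unary}.
\end{proof}

\begin{remark}
\label{re:Fraisse}
\normalfont
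We use the terminology of \cite[Section 6]{Ma}. Theorem 6.6 there asserts that the limit of every $L$-faithful \fra\ sequence is atomic. The category is only assumed to be closed under isomorphism, and to have wide edge-witnessing morphisms. These assumptions do not suffice.

Let $M=\{z_n: n \in \ZZ\} \cup \{z_\infty\}$, let $R$ be as in the proof of Proposition \ref{pr:Binary}, and let $P=\{z_\infty\}$. Let $\mathbb{K}_i$ be the finite structure induced on the partition of $M$ into the singletons $\{z_n\}$, $|n| \leq i$, and the remaining set. Its overlap graph is discrete. It is rigid because its $R$-edges other than loops form a directed cycle with exactly one vertex in $P$. Consider the category of all copies of the $\mathbb{K}_i$, whose morphisms are the natural maps $\mathbb{K}_j \to \mathbb{K}_i$, $j \geq i$, composed with isomorphisms. It is closed under isomorphism, and identities are edge-witnessing. In this category, $(\mathbb{K}_i)$ is an $L$-faithful \fra\ sequence, and its limit is a presentation of $(M,R,P)$. By Proposition \ref{pr:Binary}, the limit is not atomic. The example says nothing against the particular categories studied in \cite{Ma}.
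\end{remark}

\subsection{$T_1$ spaces}
Without the Hausdorff property, there may be no freedom in choosing a presentation.

\begin{theorem}
\label{th:T1}
There is a countable, second-countable compact $T_1$ space that has no atomic presentation in the empty signature.
\end{theorem}

\begin{proof}
For a non-zero limit ordinal $\alpha \leq \omega_1$, let $M_\alpha=\alpha \times \omega$. Let $\cK_\alpha$ consist of $M_\alpha$ and all the sets $(\beta \times \omega) \cup F$, where $\beta<\alpha$, and $F \subseteq M_\alpha$ is finite. This is a lattice without infinite strictly decreasing chains. So it is the family of closed sets of a $T_1$ topology in which all open sets are compact. For countable $\alpha$, the topology is countable. By Lemma \ref{le:Basis}(1), $B(V)$ then consists of all open sets, for every presentation $V$ of $M_\alpha$. Thus, it suffices to find a countable $\alpha$ such that $(\cK_\alpha,\subseteq)$ is not an atomic first-order structure.

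The non-empty join-irreducible elements of $\cK_\alpha$ that are not singletons are the sets $\beta \times \omega$, $0<\beta \leq \alpha$. They form a definable well-ordered family $W_\alpha$. If an element of $W_\alpha$ has an isolated type, then it is definable. Indeed, the least element of $W_\alpha$ satisfying the isolating formula has the same type, and being this least element is a first-order property.

There are only countably many formulas, so some $\beta \times \omega$, $0<\beta<\omega_1$, is not definable in $\cK_{\omega_1}$. After identifying their top elements, the structures $\cK_\alpha$, $\alpha<\omega_1$, form a continuous chain of countable substructures with union $\cK_{\omega_1}$. Hence, $\cK_\alpha$ is an elementary substructure of $\cK_{\omega_1}$ for some countable $\alpha>\beta$. Then $\beta \times \omega$ is not definable in $\cK_\alpha$, so its type is not isolated.
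\end{proof}

\section{Canonical presentations}

In this section, the signature is empty. We consider three natural ways of strengthening Theorem \ref{th:Main}.

A presentation is \emph{$\omega$-categorical} if its theory has only one compact $\omega$-model up to isomorphism. By the Ryll-Nardzewski theorem for co-valuations \cite[Theorem 5.14]{Ma}, this holds iff it realizes finitely many types in each context.

\begin{theorem}
\label{th:Categorical}
A compact metrizable space $M$ has an $\omega$-categorical presentation iff it is zero-dimensional, and has finitely many isolated points.
\end{theorem}

\begin{proof}
Such a space is finite, or it is the union of a Cantor set and a finite set. Present it by all co-valuations consisting of clopen sets. There are finitely many homeomorphism types of clopen sets, so $\Homeo(M)$ has finitely many orbits on admissible co-valuations in each context.

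Conversely, let $V$ be any presentation. If there are infinitely many isolated points, the co-valuations $(F,M \setminus F)$, where $F$ is a non-empty finite set of isolated points, realize infinitely many types.

Suppose that $M$ is not zero-dimensional, and fix a non-degenerate continuum $K \subseteq M$. We wind $K$ around a triangle. For $n \geq 2$, take a continuous $f:M \to [0,n]$ with $f[K]=[0,n]$, and $b_0,\ldots,b_n \in B(V)$ such that
\[ f^{-1}\big[[m-\tfrac12,m+\tfrac12]\big] \subseteq b_m \subseteq f^{-1}\big[(m-1,m+1)\big]. \]
The sets $U_r=\bigcup\{b_m: m \equiv r \bmod 3\}$, $r=0,1,2$, form an admissible co-valuation $v_n$. Let $\lambda_l$ be the first-order formula saying that there are $c_0,\ldots,c_l$ covering $M$ such that $c_i \subseteq U_{i \bmod 3}$, and $c_i \cap c_{i'}=\emptyset$ for $|i-i'| \geq 2$. Clearly, $v_n$ satisfies $\lambda_n$.

Suppose that $v_n$ satisfies $\lambda_l$. For $a \in c_i$, let $m(a,i)$ be the unique $m \equiv i \bmod 3$ with $a \in b_m$. If $a \in c_i \cap c_{i+1}$, then $m(a,i+1)-m(a,i)$ belongs to $\{-1,0,1\}$, and is congruent to $1$, so it equals $1$. Therefore $\delta(a)=m(a,i)-i$ does not depend on $i$. The function $\delta$ is locally constant, so it is constant on $K$. Take $a,a' \in K$ with $f(a)=0$, $f(a')=n$, and let $a \in c_i$, $a' \in c_{i'}$. Then $m(a,i)=0$, and $m(a',i')=n$, so $l \geq i'-i=n$. Thus, the co-valuations $v_n$ have pairwise distinct types.
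\end{proof}

Next, one could ask for an atomic presentation that retains the symmetries of the space, in the sense that its automorphism group $\Aut(M,V)$ is dense in $\Homeo(M)$. We use the following theorem of Ketonen \cite{Ke}: every countable commutative semigroup embeds into the semigroup of isomorphism types of countable Boolean algebras under direct product.

\begin{theorem}
\label{th:Dense}
There is a perfect compact metrizable space $M$ such that $\Aut(M,V)$ is not dense in $\Homeo(M)$ for any atomic presentation $V$ of $M$.
\end{theorem}

\begin{proof}
Apply Ketonen's theorem to $(\ZZ,+)$. By Stone duality, there are pairwise non-homeomorphic zero-dimensional compact metrizable spaces $N_n$, $n \in \ZZ$, with $N_m \sqcup N_n \cong N_{m+n}$. The spaces $M_n=N_n \times [0,1]$ are perfect, and satisfy the same relations. They are pairwise non-homeomorphic because $N_n$ is the space of components of $M_n$. Let $M=M_0$. We say that a clopen $U \subseteq M$ has \emph{index} $n$ if $U \cong M_n$, and $M \setminus U \cong M_{-n}$. As $M \cong M_m \sqcup M_n \sqcup M_{-m-n}$, for any $m,n$ there are disjoint clopen sets of indices $m$, $n$ whose union has index $m+n$.

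Let $V$ be a presentation with $\Aut(M,V)$ dense. If $U$, $U'$ have the same index, the homeomorphisms mapping $U$ onto $U'$ form a non-empty open set, so one of them is an automorphism. Hence, up to isomorphism, the poset $\{b \in B(V): b \subseteq U\}$ depends only on the index $n$ of $U$. Denote it, with its least and greatest elements named $0$ and $1$, by $B_n$. By Lemma \ref{le:Basis}(3), $B_{m+n} \cong B_m \times B_n$. Also, if $U_n$ has index $n$, then
\[ (\fB(V),U_n) \cong (B_n \times B_{-n},(1,0)). \]

Fix $k$, and now let $\equiv_k$ denote first-order equivalence up to quantifier rank $k$. It has finitely many classes on such posets, and it is preserved by products, as one can play two Ehrenfeucht--\fra\ games side by side. So $B_m \equiv_k B_{m+d}$ for some $m$, and some $d \geq 1$. Multiplying by $B_{-m}$, and then by $B_{-d}$, we get $B_d \equiv_k B_0 \equiv_k B_{-d}$. Consequently, $U_0$ and $U_d$ satisfy the same formulas of rank at most $k$ in $\fB(V)$.

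If $V$ were atomic, then, for large enough $k$, the sets $U_0$ and $U_d$ would have the same type. By homogeneity of countable atomic structures, and Lemma \ref{le:Iso}, a homeomorphism of $M$ would map $U_0$ onto $U_d$. This contradicts $M_0 \not\cong M_d$.
\end{proof}

\begin{remark}
\label{re:Borel}
\normalfont
Finally, atomic presentations cannot be selected both definably and invariantly. Suppose that a Borel map assigns to each infinite closed subset $M$ of the Cantor set a structure on $\NN$ isomorphic to $\fB(V)$, for an atomic presentation $V$ of $M$. Suppose also that homeomorphic spaces receive elementarily equivalent structures. By Lemma \ref{le:Iso}, passing to theories would be a Borel reduction of the homeomorphism relation to equality on $2^\NN$. However, this relation is Borel complete by Camerlo and Gao \cite{CaGa}, so it is not smooth.
\end{remark}

The proof of Theorem \ref{th:Dense} depends on clopen sets. We do not know whether every metrizable continuum has an atomic presentation with a dense automorphism group.

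\end{document}
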